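\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,booktabs,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\s}[1]{\langle #1\rangle}

\begin{document}

\title{Stable processes distinguish isospectral drums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, stable process, isospectral domains, heat trace}
\subjclass[2020]{Primary 58J53. Secondary 35R11, 60G52}

\begin{abstract}
We prove that the two drums of Gordon, Webb and Wolpert have different
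spectra for the Dirichlet fractional Laplacian of every order $0<\alpha<2$,
as conjectured by Guo and Ming. In every dimension $d\ge2$ we prove the same
for any two inequivalent arrangements of a generic tile.
\end{abstract}

\maketitle

\section{Introduction}

Kac \cite{Kac} asked whether the Dirichlet eigenvalues of the Laplacian
determine a planar domain. A negative answer was given by Gordon, Webb and
Wolpert \cite{GWW}, who built on the work of Sunada \cite{Su} and B\'erard
\cite{Be}. Further examples are due to Buser, Conway, Doyle and Semmler
\cite{BCDS}, see also the survey \cite{GT}. In each of these examples the two
domains are made of copies of one tile, and eigenfunctions are transplanted
from one domain to the other tile by tile.

Much less is known for the fractional Laplacian $(-\Delta)^{\alpha/2}$,
$0<\alpha<2$, with zero exterior condition. Its spectrum determines the
volume, by Blumenthal and Getoor \cite{BG}. It also determines the surface
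measure of the boundary. This was proved by Ba\~nuelos and Kulczycki \cite{BK}
for $C^{1,1}$ domains and by Ba\~nuelos, Kulczycki and Siudeja \cite{BKS} for
Lipschitz domains; Frank and Geisinger \cite{FG} gave a related result for
sums of eigenvalues. Neither invariant can separate two polygons which are
isospectral for the Laplacian. Guo and Ming \cite{GM} computed the first
fractional eigenvalues of the Gordon--Webb--Wolpert drums numerically. On this
evidence they conjectured that domains isospectral for the Laplacian cease to
be so for the fractional Laplacian. We know of no earlier proof, for any value
of $\alpha$, that the fractional spectra of the two drums differ.

Below we prove the conjecture for these drums and all $\alpha$. We also prove
it for every construction by transplantation, provided the tile is generic.

For a bounded open set $D\subset\R^d$ let $\lambda_1(D)\le\lambda_2(D)\le\dots$
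be the eigenvalues of $(-\Delta)^{\alpha/2}$ acting on functions which vanish
off $D$. The corresponding trace is
\[
Z_D(t)=\sum_{k\ge1}e^{-t\lambda_k(D)},\qquad t>0 .
\]
Two sets are called \emph{$\alpha$-isospectral} if they have the same
eigenvalues, counted with multiplicity. We take the drums in their usual form
\cite{Dr}, namely as the open octagons with the following consecutive vertices
(Figure~\ref{fig}):
\begin{align*}
D_1:&\quad (0,0),\ (0,1),\ (2,3),\ (2,2),\ (3,2),\ (2,1),\ (1,1),\ (1,0),\\
D_2:&\quad (1,0),\ (0,1),\ (0,2),\ (2,2),\ (2,3),\ (3,2),\ (2,1),\ (1,1).
\end{align*}

\begin{theorem}\label{th:drums}
For every $0<\alpha<2$ there is $c_\alpha>0$ such that
\[
Z_{D_2}(t)-Z_{D_1}(t)=c_\alpha t^2+o(t^2)\qquad\text{as }t\to0 .
\]
In particular, $D_1$ and $D_2$ are not $\alpha$-isospectral.
\end{theorem}

Our second result is stated with full definitions as
Theorem~\ref{th:genericR}.

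\begin{theorem}\label{th:generic}
Let $d\ge2$ and $0<\alpha<2$. Consider two inequivalent arrangements of copies
of a tile in $\R^d$, and suppose that a piece of the boundary of the tile is
not used for gluing. Then for an open and dense set of smooth perturbations of
this piece the two resulting sets are not $\alpha$-isospectral.
\end{theorem}

Here is the reason behind both results. The trace measures the closed paths of
the $\alpha$-stable process which stay in the domain. A small loop sees at most
one corner, and the two drums have the same area, perimeter and angles. Hence
small loops contribute equally to the two traces, although this contribution
grows like $t^{-2/\alpha}$. A large loop of short duration has to make two long
jumps, there and back, at the cost of order $t^2$. Such loops record the
distribution of distances in the domain, and we show that in the relevant
average $D_2$ is more compact than $D_1$. Loops with $m$ long jumps record
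$m$-gons, and this is enough to recover an arrangement of $m$ tiles.

We do not prove the conjecture for an arbitrary pair of domains with equal
Laplace spectra. Nor do we decide whether $\alpha$-isospectral noncongruent
Lipschitz domains exist. Theorem~\ref{th:generic} shows that arranging copies
of a generic tile will not produce them.

In Section~\ref{sec:prel} we recall the probabilistic representation of the
trace and extract the contribution of long jumps. The two theorems are proved
in Section~\ref{sec:main}. The inequality which gives the sign of $c_\alpha$
requires a longer computation, and we postpone it to Section~\ref{sec:ineq}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.35]
\draw[thick] (0,0)--(0,1)--(2,3)--(2,2)--(3,2)--(2,1)--(1,1)--(1,0)--cycle;
\draw[dashed] (1,0)--(0,1)--(1,1)--(1,2)--(2,1)--(2,2)--(1,2);
\node at (.7,.7){$1$}; \node at (.7,1.3){$2$}; \node at (1.3,1.3){$3$};
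\node at (1.7,1.7){$4$}; \node at (2.3,1.7){$5$};
\node at (.3,.3){$6$}; \node at (1.7,2.3){$7$}; \node at (2.2,.4){$D_1$};
\begin{scope}[xshift=4.3cm]
\draw[thick] (1,0)--(0,1)--(0,2)--(2,2)--(2,3)--(3,2)--(2,1)--(1,1)--cycle;
\draw[dashed] (1,2)--(0,1)--(1,1)--(1,2)--(2,1)--(2,2)--(3,2);
\node at (.7,.7){$1$}; \node at (.7,1.3){$2$}; \node at (1.3,1.3){$3$};
\node at (1.7,1.7){$4$}; \node at (2.3,1.7){$5$};
\node at (.3,1.7){$8$}; \node at (2.3,2.3){$9$}; \node at (2.2,.4){$D_2$};
\end{scope}
\end{tikzpicture}
\caption{The two drums and the tiles $T_1,\dots,T_9$.}\label{fig}
\end{figure}

\section{Preliminaries}\label{sec:prel}

\subsection{Trace}
Throughout, $d\ge2$ and $0<\alpha<2$. Let $X$ be the isotropic $\alpha$-stable
L\'evy process in $\R^d$ started at $0$, so that
$\E e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$. Its L\'evy density is
\[
\nu(z)=\cA|z|^{-d-\alpha},\qquad
\cA=\frac{2^\alpha\Gamma((d+\alpha)/2)}{\pi^{d/2}|\Gamma(-\alpha/2)|},
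\]
and its transition density satisfies $p_t(x)\le p_t(0)=p_1(0)t^{-d/\alpha}$.

Let $D$ be bounded and open. The process killed on leaving $D$ has a
transition density $p_D(t,x,y)\le p_t(y-x)$, which is continuous on
$D\times D$, and $Z_D(t)=\int_Dp_D(t,x,x)\,dx$. The numbers $\lambda_k(D)$ are
the min-max values of the form
\begin{equation}\label{eq:form}
\frac12\iint(u(x)-u(y))^2\nu(x-y)\,dx\,dy,\qquad u\in C_c^\infty(D),
\end{equation}
in $L^2(D)$. For these standard facts see \cite{CS,BK}.

As in \cite{Kac}, we write the trace as an average over closed paths. For a
nonempty set $\Gamma\subset\R^d$ we put
\[
V_D(\Gamma)=|\{x:\ x+\Gamma\subset D\}|,\qquad
\overline V_D(\Gamma)=\int_{O(d)}V_D(R\Gamma)\,dR,
\]
where $dR$ is the Haar probability measure. We only use this notation for
finite sets, for the range $\Gamma_t=\{X_s:0\le s\le t\}$ and for their
rotations. Let $j_\varepsilon$ be the uniform probability density on
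$B(0,\varepsilon)$. By Fubini's theorem,
\[
\E[j_\varepsilon(X_t)V_D(\Gamma_t)]
=\int_D\int_Dp_D(t,x,y)j_\varepsilon(y-x)\,dy\,dx .
\]
Since $p_D$ is bounded and continuous and $X$ is isotropic, we obtain
\begin{equation}\label{eq:loops}
Z_D(t)=\lim_{\varepsilon\to0}\E[j_\varepsilon(X_t)\overline V_D(\Gamma_t)] .
\end{equation}

\subsection{Short jumps}
We use the familiar splitting of jumps by size, cf.\ \cite{Me}. For $\delta>0$
let $n=\nu\one_{\{|z|\ge\delta\}}$ and $\Lambda=\int n$. Then $X$ is the sum of
a L\'evy process $Y$ with L\'evy density $\nu-n$ and an independent compound
Poisson process with L\'evy density $n$. We call the jumps of the latter
\emph{long}, and we let $N_t$ be their number up to time $t$. Let
$Y_t^*=\sup_{s\le t}|Y_s|$. Constants denoted by $C$ do not depend on $t$ or
$\varepsilon$.

\begin{lemma}\label{lem:short}
For $\rho>0$, $0<t<1$ and $\varepsilon>0$ we have
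\[
\P(Y_t^*\ge\rho)\le Ct^{\rho/(\delta\sqrt d)},\qquad
\E[j_\varepsilon(Y_t);\,Y_t^*\ge2\rho]\le Ct^{\rho/(\delta\sqrt d)-d/\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\delta^{-1}\log(1/t)$. If $|z|<\delta$, then
$\cosh(\lambda z_1)-1\le|z|^2\delta^{-2}e^{\lambda\delta}=|z|^2\delta^{-2}/t$.
Therefore each coordinate $Y^{(i)}$ of $Y$ satisfies
\[
\E e^{\pm\lambda Y^{(i)}_t}\le
\exp\Big(\delta^{-2}\int_{|z|<\delta}|z|^2\nu(z)\,dz\Big).
\]
Doob's inequality gives the first estimate.

The law of $Y_s$ is dominated by $e^{\Lambda s}$ times the law of $X_s$, so it
has a density bounded by $e^{\Lambda s}p_s(0)$. If $Y_t^*\ge2\rho$, then
$Y^*_{t/2}\ge\rho$ or $\sup_{t/2\le s\le t}|Y_s-Y_{t/2}|\ge\rho$. Each of these
events is independent of the increment of $Y$ over the other half of $[0,t]$.
Integrating out this increment, we bound the expectation by
$2e^{\Lambda}p_{t/2}(0)\P(Y_t^*\ge\rho)$.
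\end{proof}

\subsection{Long jumps}
The next result describes a linear combination of traces in which the loops
with few long jumps cancel.

\begin{proposition}\label{prop:jumps}
Let $\Omega_1,\dots,\Omega_l\subset\R^d$ be bounded open sets with
$|\partial\Omega_i|=0$. Let $c_i\in\R$, $m\ge2$ and $r>0$. Assume that
$F=\sum_ic_i\overline V_{\Omega_i}$ vanishes on every $\Gamma$ which can be
covered by $m-1$ sets of diameter less than $r$. Let $\kappa$ be a bounded
radial function equal to $\nu$ on $\{|z|\ge r\}$. Then, as $t\to0$,
\[
\sum_ic_iZ_{\Omega_i}(t)=\frac{t^m}{m!}\sum_ic_i\int_{\Omega_i^m}
\kappa(x_1-x_2)\kappa(x_2-x_3)\cdots\kappa(x_m-x_1)\,dx+o(t^m).
\]
\end{proposition}

\begin{proof}
We fix $\delta<r$ so small that $r/(8\delta\sqrt d)\ge m+1+d/\alpha$. Let
$\varepsilon<r/4$ and $t<1$. Note that $F$ is bounded.

Suppose that $Y_t^*<r/4$ and $|X_t|\le\varepsilon$. The long jumps cut
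$\Gamma_t$ into $N_t+1$ pieces, each of diameter at most $2Y_t^*$. The union of
the first and the last piece has diameter at most $3Y_t^*+\varepsilon<r$. Thus
$F(\Gamma_t)=0$ if $N_t<m$.

On $\{N_t\ge1\}$ we may integrate $j_\varepsilon(X_t)$ with respect to the last
long jump, whose density is $n/\Lambda$. The result is at most
$\|n\|_\infty/\Lambda$. By Lemma~\ref{lem:short},
\begin{align}\label{eq:rest}
\E[j_\varepsilon(X_t)|F(\Gamma_t)|;\,N_t\ne m]
&\le C\,\E[j_\varepsilon(Y_t);\,Y_t^*\ge r/4]\\
&\quad+C\,\P(Y_t^*\ge r/4)+C\,\P(N_t>m)\le Ct^{m+1}.\notag
\end{align}

Now let $N_t=m$. Put $y_0=0$, and for $1\le i<m$ let $y_i$ be the sum of the
first $i$ long jumps. We use $\omega=X_t$ as a variable in place of the last
long jump. Then
$m!\,t^{-m}e^{\Lambda t}\,\E[j_\varepsilon(X_t)F(\Gamma_t);N_t=m]$ equals
\begin{equation}\label{eq:mterm}
\E\iint j_\varepsilon(\omega)\,n(\omega-Y_t-y_{m-1})
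\prod_{i=1}^{m-1}n(y_i-y_{i-1})\,F(\Gamma_t)\,d\omega\,dy,
\end{equation}
where the expectation is over $Y$ and the times of the long jumps. The
Hausdorff distance between $\Gamma_t$ and $\Pi=\{y_0,\dots,y_{m-1}\}$ is at
most $\eta=2Y_t^*+\varepsilon$. If all the points of $x+R\Pi$ are farther than
$\eta$ from $\partial\Omega_i$, then $x+R\Gamma_t\subset\Omega_i$ if and only
if $x+R\Pi\subset\Omega_i$. Consequently,
\[
|F(\Gamma_t)-F(\Pi)|\le
m\sum_i|c_i|\,|\{x:\dist(x,\partial\Omega_i)\le\eta\}|,
\]
and this tends to $0$ almost surely as $t,\varepsilon\to0$. The function $n$ is
bounded, integrable and continuous almost everywhere. By dominated
convergence, \eqref{eq:mterm} tends to
\[
\int n(y_{m-1})\prod_{i=1}^{m-1}n(y_i-y_{i-1})\,F(\Pi)\,dy
\qquad\text{as }(t,\varepsilon)\to(0,0).
\]
We have $F(\Pi)=0$ if two of the points $y_0,\dots,y_{m-1}$ are closer than
$r$. Therefore $n$ may be replaced by $\kappa$. After that we integrate each
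$\overline V_{\Omega_i}$ separately and drop the average over $O(d)$, because
$\kappa$ is radial. This gives the sum of integrals in the statement. The
result follows from \eqref{eq:loops} and \eqref{eq:rest}.
\end{proof}

\subsection{Polygons}

\begin{lemma}\label{lem:polygons}
Let $D,D'\subset\R^2$ be simple polygons with the same area, the same perimeter
and the same interior angles, counted with multiplicity. There is $r>0$ such
that $\overline V_D(\Gamma)=\overline V_{D'}(\Gamma)$ whenever
$\operatorname{diam}\Gamma<r$.
\end{lemma}

\begin{proof}
We may assume that $0\in\Gamma$. For $x\in D$ let $h(x)$ be the Haar measure of
$\{R:x+R\Gamma\not\subset D\}$, so that $\overline V_D(\Gamma)=|D|-\int_Dh$.
The value $h(x)$ depends only on $D\cap B(x,r)$, up to isometries fixing $x$.
It is zero if $\dist(x,\partial D)\ge r$.

Choose $\rho>0$ such that in each polygon the discs of radius $3\rho$ about the
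vertices are disjoint, and each of them meets only the two adjacent sides. Let
$r$ be much smaller than $\rho$. We shorten every side by $\rho$ at both ends,
and on the remaining segment we erect a rectangle of height $r$ inside $D$. For
small $r$ these rectangles are disjoint, and for $x$ in any of them
$D\cap B(x,r)$ is the part of $B(x,r)$ in a half-plane. The rest of
$\{x\in D:\dist(x,\partial D)<r\}$ has one piece near each vertex. Within
distance $r$ of this piece $D$ agrees with an infinite sector, and the piece is
determined by $\rho$, $r$ and the angle. If the angles are
$\vartheta_1,\dots,\vartheta_l$, then
\[
\int_Dh=(|\partial D|-2l\rho)\,a+\sum_{i=1}^lb(\vartheta_i),
\]
where the number $a$ and the function $b$ depend only on $\Gamma$, $\rho$ and
$r$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{The two drums}
The sign of $c_\alpha$ comes from the following inequality, which is proved in
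Section~\ref{sec:ineq}.

\begin{proposition}\label{prop:ineq}
Let $4\le q\le8$, $0<r\le1$ and $k(z)=\max(|z|,r)^{-q}$. Then
\[
\frac12\int_{D_2}\int_{D_2}k(x-y)\,dx\,dy
-\frac12\int_{D_1}\int_{D_1}k(x-y)\,dx\,dy\ge10^{-4}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:drums}]
Both drums have area $7/2$ and perimeter $6+3\sqrt2$. In both, each of the
angles $\pi/4$, $\pi/2$, $3\pi/4$ and $3\pi/2$ occurs twice. By
Lemma~\ref{lem:polygons} we can apply Proposition~\ref{prop:jumps} to
$F=\overline V_{D_2}-\overline V_{D_1}$ with $m=2$ and some $r\le1$. We take
$\kappa(z)=\cA\max(|z|,r)^{-2-\alpha}$. Then $\kappa^2=\cA^2k$ with
$q=4+2\alpha\in(4,8)$, and Proposition~\ref{prop:ineq} gives the expansion with
$c_\alpha\ge10^{-4}\cA^2$.
\end{proof}

\subsection{Generic tiles}
A \emph{tile} is a bounded open set $T\subset\R^d$ with $|\partial T|=0$. An
\emph{arrangement} is a set $\cG=\{g_1,\dots,g_m\}$ of isometries of $\R^d$
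such that the sets $g_iT$ are pairwise disjoint. It defines the open set
$D=\operatorname{int}\bigcup_ig_i\overline T$. Two arrangements $\cG$ and
$\cG'$ are \emph{equivalent} if $\cG'=\{\gamma g_1,\dots,\gamma g_m\}$ for an
isometry $\gamma$.

Write $x=(\tilde x,x_d)$, let $B$ be the unit ball of $\R^{d-1}$, and let
$Q=B\times(-1,1)$. Suppose that, for a suitable choice of coordinates and of
the unit of length,
\[
T\cap Q=\{x\in Q:\ x_d<f(\tilde x)\},
\]
where $f$ is continuous and $|f|<1/2$. We say that $Q$ is \emph{free} for $\cG$
if $g_iQ$ is disjoint from $g_jQ\cup g_jT$ whenever $i\ne j$.

Let $\cF$ be the set of smooth functions $\varphi$ on $\R^{d-1}$ which vanish
off $\frac12B$ and satisfy $|\varphi|<1/4$. We equip $\cF$ with the $C^\infty$
topology. Replacing $f$ by $f+\varphi$, we get a new tile. Its arrangements
$\cG$ and $\cG'$ define sets which we denote by $D_\varphi$ and $D'_\varphi$.

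\begin{theorem}\label{th:genericR}
Let $d\ge2$ and $0<\alpha<2$. Let $\cG$ and $\cG'$ be arrangements of $m$
copies of $T$, and let $Q$ be free for both. If $\cG$ and $\cG'$ are not
equivalent, then the set of those $\varphi\in\cF$ for which $D_\varphi$ and
$D'_\varphi$ are not $\alpha$-isospectral is open and dense in $\cF$.
\end{theorem}

Equivalent arrangements give congruent sets, so the assumption is necessary.
For an example, take any of the noncongruent pairs in \cite{BCDS} and cut a
corner off the triangular tile. The new side carries a free cylinder $Q$. The
transplantation is not affected by the shape of this side, so $D_\varphi$ and
$D'_\varphi$ are isospectral for the Laplacian for \emph{all} $\varphi\in\cF$.

For $m\ge2$ and $x_1,\dots,x_m\in\R^d$ we define
\[
\Phi_\cG(x_1,\dots,x_m)=\sum_{i_1,\dots,i_m=1}^m\ \sum_{\pi\in S_m}\
\prod_{j=1}^m
\nu\big(g_{i_{\pi(j)}}x_{\pi(j)}-g_{i_{\pi(j+1)}}x_{\pi(j+1)}\big),
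\]
where $\pi(m+1)=\pi(1)$. This function determines the arrangement.

\begin{lemma}\label{lem:recover}
If $\Phi_\cG=\Phi_{\cG'}$ on a nonempty open set, then $\cG$ and $\cG'$ are
equivalent.
\end{lemma}

\begin{proof}
Both functions are real analytic off a finite union of affine subspaces of
$\R^{dm}$ of codimension $d\ge2$. The complement of this union is connected, so
they agree there.

Let $\cG'=\{g_1',\dots,g_m'\}$, and let $\mathcal H$ consist of the isometries
$g_ig_j^{-1}$ and $g_i'g_j^{-1}$. Two different isometries agree at most on a
proper affine subspace. Hence there is $y\in\R^d$ at which different elements
of $\mathcal H$ take different values. Fix distinct vectors $v_1,\dots,v_m$ and
put $x_j=g_j^{-1}(y+\varepsilon v_j)$.

Every factor in $\Phi_\cG$ or $\Phi_{\cG'}$ now has the form
\[
\nu\big(h(y+\varepsilon v_j)-h'(y+\varepsilon v_{j'})\big),
\qquad h,h'\in\mathcal H,\quad j\ne j'.
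\]
As $\varepsilon\to0$, such a factor stays bounded if $h\ne h'$. If $h=h'$, then
it is a positive multiple of $\varepsilon^{-d-\alpha}$. Taking $i_j=j$ we see
that $\Phi_\cG\ge c\,\varepsilon^{-m(d+\alpha)}$ with $c>0$. Therefore some
product in $\Phi_{\cG'}$ has $m$ unbounded factors. For this product the
isometries $g'_{i_j}g_j^{-1}$, $j=1,\dots,m$, are all equal to one isometry
$\gamma$. Thus $\{\gamma g_1,\dots,\gamma g_m\}\subset\cG'$, and both sets have
$m$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:genericR}]
Since the arrangements are not equivalent, $m\ge2$.

We first show that the set is open. Let $\chi\in C_c^\infty(-1,1)$ be equal to
$1$ on $[-3/4,3/4]$. For $\psi$ close to $\varphi$ consider the map
\[
x\mapsto\big(\tilde x,\ x_d+(\psi-\varphi)(\tilde x)\chi(x_d)\big),
\qquad x\in Q.
\]
We copy it to each $g_iQ$ and extend it by the identity. The result is a
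diffeomorphism of $\R^d$ which takes $D_\varphi$ onto $D_\psi$, and its
bi-Lipschitz constant tends to $1$ as $\psi\to\varphi$. It changes the form
\eqref{eq:form} and the $L^2$ norm by factors tending to $1$. By the min-max
principle each $\lambda_k(D_\varphi)$ is continuous in $\varphi$, and so is
each $\lambda_k(D'_\varphi)$. Openness follows.

To prove density, suppose that the two sets are $\alpha$-isospectral for all
functions in a convex open neighborhood of some $\varphi\in\cF$. We write $D$,
$D'$ and $f$ for $D_\varphi$, $D'_\varphi$ and $f+\varphi$. Let
$B_1,\dots,B_m$ be open balls with disjoint closures in $\frac12B$. Let
$\theta_j\ge0$ be smooth functions vanishing off $B_j$. We take them so small
that $\varphi-\sum_{j\in J}\theta_j$ is in the neighborhood for every
$J\subset\{1,\dots,m\}$. Put
\[
K_j=\{x\in Q:\ f(\tilde x)-\theta_j(\tilde x)\le x_d<f(\tilde x)\},\qquad
L_j=\bigcup_ig_iK_j,\qquad D^J=D\setminus\bigcup_{j\in J}L_j .
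\]
Then $D^J=D_{\varphi-\sum_{j\in J}\theta_j}$. By inclusion and exclusion,
\[
\sum_J(-1)^{|J|}V_{D^J}(\Gamma)
=|\{x:\ x+\Gamma\subset D\text{ and }x+\Gamma\text{ meets every }L_j\}| .
\]
The sets $L_1,\dots,L_m$ are at mutual distances at least some $r>0$. So the
right-hand side vanishes if $\Gamma$ is covered by $m-1$ sets of diameter less
than $r$, and Proposition~\ref{prop:jumps} applies. In its conclusion the
alternating sum keeps exactly those $m$-tuples which have one point in each
$L_j$. Hence
\[
\sum_J(-1)^{|J|}Z_{D^J}(t)
=\frac{t^m}{m!}\int_{K_1\times\dots\times K_m}\Phi_\cG+o(t^m).
\]
The same formula holds for $\cG'$, and by our assumption the left-hand sides
are equal. Thus, with $\Psi=\Phi_\cG-\Phi_{\cG'}$,
\begin{equation}\label{eq:zero}
\int_{K_1\times\dots\times K_m}\Psi=0 .
\end{equation}

Fix small admissible functions $\theta_j^0$ which are positive on $B_j$. We use
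\eqref{eq:zero} with $\theta_j=c_j\theta_j^0+s_j\chi_j$, where $0<c_j<1$,
$0\le\chi_j\in C_c^\infty(B_j)$ and $s_j\ge0$ is small. The function $\Psi$ is
continuous near the domain of integration. Differentiating in $s_1,\dots,s_m$
at $0$, we find that $\Psi$ restricted to the product of the graphs of
$f-c_j\theta_j^0$ is orthogonal to $\prod_j\chi_j(\tilde x_j)$. Since the
$\chi_j$ are arbitrary, $\Psi$ vanishes on the product of these graphs over
$B_1,\dots,B_m$. As the $c_j$ vary, the products fill an open set. By
Lemma~\ref{lem:recover} the arrangements are equivalent, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:ineq}}\label{sec:ineq}

Let $S=\{(u,v):u,v>0,\ u+v<1\}$. The tiles in Figure~\ref{fig} are the images
of $S$ under the following maps:
\begin{align*}
T_1&:(1-u,1-v),& T_2&:(1-u,1+v),& T_3&:(1+u,1+v),\\
T_4&:(2-u,2-v),& T_5&:(2+u,2-v),& T_6&:(u,v),\\
T_7&:(2-u,2+v),& T_8&:(u,2-v),& T_9&:(2+u,2+v).
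\end{align*}
Both drums contain $T_1,\dots,T_5$. The remaining tiles are $T_6,T_7$ in $D_1$
and $T_8,T_9$ in $D_2$. We let $I_{ij}=\int_{T_i}\int_{T_j}k(x-y)\,dx\,dy$, and
we denote by $\mathcal I$ the left-hand side in Proposition~\ref{prop:ineq}.
Then
\[
\mathcal I=I_{89}-I_{67}+\sum_{j=1}^5(I_{8j}+I_{9j}-I_{6j}-I_{7j}).
\]

\subsection{Congruent pairs of tiles}
For $(u,v),(u',v')\in S$ put
\[
\sigma=u+u',\qquad\tau=v+v',\qquad\xi=u'-u,\qquad\eta=v'-v .
\]
Each $I_{ij}$ is the integral over $S\times S$ of $k$ evaluated at the vector
in the table.
\begin{center}\small\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|ccccc}
\toprule
$i\backslash j$&1&2&3&4&5\\
\midrule
6&$(1-\sigma,1-\tau)$&$(1-\sigma,1+\eta)$&$(1+\xi,1+\eta)$&$(2-\sigma,2-\tau)$&$(2+\xi,2-\tau)$\\
7&$(1-\xi,1+\tau)$&$(1-\xi,1+\eta)$&$(1-\sigma,1+\eta)$&$(\xi,\tau)$&$(\sigma,\tau)$\\
8&$(1-\sigma,1-\eta)$&$(1-\sigma,1-\tau)$&$(1+\xi,1-\tau)$&$(2-\sigma,\eta)$&$(2+\xi,\eta)$\\
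9&$(1+\sigma,1+\tau)$&$(1+\sigma,1+\eta)$&$(1+\xi,1+\eta)$&$(\sigma,\tau)$&$(\xi,\tau)$\\
\bottomrule
\end{tabular}
\end{center}
The vectors for $I_{67}$ and $I_{89}$ are $(2-\sigma,2+\eta)$ and
$(2+\xi,\tau)$, respectively. The measure on $S\times S$ is invariant under
$(\xi,\eta)\mapsto(-\xi,-\eta)$ and under
$(\sigma,\xi)\leftrightarrow(\tau,\eta)$. Therefore
\begin{gather*}
I_{61}=I_{82},\quad I_{62}=I_{81},\quad I_{63}=I_{93},\quad I_{71}=I_{92},\\
I_{73}=I_{83},\quad I_{74}=I_{95},\quad I_{75}=I_{94},\quad I_{67}=I_{65},
\end{gather*}
and we are left with
\begin{equation}\label{eq:split}
\mathcal I=(I_{84}-I_{72})+(I_{85}+I_{89}+I_{91}-I_{64}-2I_{65}).
\end{equation}

\subsection{Tiles with a common vertex}
We claim that $I_{84}\ge I_{72}$. We use polar coordinates centered at $(1,2)$.
Each of the pairs $(T_8,T_4)$ and $(T_7,T_2)$ lies in two sectors of opening
$\pi/4$, separated by a right angle. Let $\vartheta,\vartheta'\in(0,\pi/4)$ be
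the angular distances of two points from this right angle, and let
$\rho,\rho'$ be their radii. The squared distance between the points is
\[
\rho^2+\rho'^2+2\rho\rho'\sin(\vartheta+\vartheta'),
\]
which increases with $\vartheta$ and $\vartheta'$. The tiles $T_8$ and $T_4$
are described by $\rho<\sec(\pi/4-\vartheta)$, while $T_7$ and $T_2$ are
described by $\rho<\sec\vartheta$. Thus for a fixed radius the angle ranges
over an interval $(0,\beta)$ in the first pair, and over $(\pi/4-\beta,\pi/4)$
in the second. Since $k$ is radially nonincreasing, the claim follows.

\subsection{Separated tiles}
Let $f_1$, $f_2$ and $f_3$ be the densities of the images of the Lebesgue
measure on $S\times S$ under $(\xi,\eta)$, $(\xi,\tau)$ and $(\sigma,\tau)$,
respectively. Each is the area of the intersection of two triangles. We have
\[
f_1(\xi,\eta)=\tfrac12\big(1-\max(|\xi|,|\eta|,|\xi+\eta|)\big)_+^2 .
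\]
The function $f_2$ is even in $\xi$. For $0\le e\le1$ it equals
$\int_0^\tau\min(1-v,1-e-\tau+v)_+\,dv$, that is,
\[
f_2(e,\tau)=
\begin{cases}
\frac12(1-e)^2-\frac12(1-e-\tau)_+^2,&0\le\tau\le e,\\[2pt]
\frac14(2-e-\tau)^2-\frac12(1-\tau)^2-\frac12(1-e-\tau)_+^2,&e\le\tau\le1,\\[2pt]
\frac14(2-e-\tau)_+^2,&\tau\ge1 .
\end{cases}
\]
The function $f_3$ is symmetric, and for $\sigma,\tau\ge0$,
\[
f_3(\sigma,\tau)=
\begin{cases}
\sigma\tau-(\sigma+\tau-1)_+^2,&\sigma,\tau\le1,\\
\tau(2-\sigma-\tau)_+,&\sigma\ge1 .
\end{cases}
\]

We fold the five vectors occurring in the second bracket of \eqref{eq:split}
into the sector $\{0\le y\le x\}$ by reflections, which do not change $k$. They
land in the set
\[
W=\{(x,y):\ 1\le x\le3,\ 0\le y\le\min(x,2)\},
\]
where $k(z)=|z|^{-q}$. Consequently,
\begin{equation}\label{eq:G}
\mathcal I\ge\int_W|z|^{-q}G(z)\,dz,
\end{equation}
where $G$ is given as follows. Put $e=|x-2|$ and $w=y-1$. For $y\le1$,
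\[
G=f_1(e,y)+f_1(e,-y)+f_2(e,y)-2f_2(e,2-y)-2\cdot\one_{\{x<2\}}f_3(e,2-y),
\]
and for $y\ge1$,
\[
G=f_2(e,1+w)+2f_3(x-1,w)-2f_2(e,1-w)
-2\cdot\one_{\{x<2\}}\big[f_3(e,1-w)+f_2(1-w,e)\big].
\]
Substituting the densities, we get for $y\le1$,
\[
G=\begin{cases}
(1-e)^2,&y\le e,\\
\frac14(2-e-y)^2-\frac12(y-e)^2-2e(y-e)\one_{\{x<2\}},&y\ge e .
\end{cases}
\]
For $y\ge1$ we put $p=1-e-w$ and get
\[
G=\begin{cases}
\frac14p^2-\frac12(1+e-w)^2+2(e-w)_+^2,&x<2,\\[2pt]
\frac14p^2+2wp-\frac12(1+w-e)^2+w^2+(w-e)_+^2,&x>2,\ p\ge0,\\[2pt]
(w-e)_+^2-(1-e)^2,&x>2,\ p\le0 .
\end{cases}
\]

These formulas simplify in barycentric coordinates. We triangulate $W$ using
the points
\begin{gather*}
O=(1,0),\quad A=(2,0),\quad L=(3,0),\quad B=(1,1),\quad C=(2,1),\quad E=(3,1),\\
H=(2,2),\quad J=(3,2),\quad M=(\tfrac32,\tfrac32),\quad N=(\tfrac52,\tfrac32).
\end{gather*}
In each triangle, $\lambda_A$ denotes the barycentric coordinate of the vertex
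$A$, and so on. For five points of the plane we write
\[
\s{P_1P_2P_3P_4P_5}=\E\,|\theta_1P_1+\dots+\theta_5P_5|^{-q},
\]
where $\theta$ is uniformly distributed on the simplex
$\{\theta_i\ge0,\ \sum\theta_i=1\}$. On a triangle $PQR$ of area $a$ the
Dirichlet integral gives
\[
\int\lambda_P^2|z|^{-q}\,dz=\frac a6\s{PPPQR},\qquad
\int\lambda_P\lambda_Q|z|^{-q}\,dz=\frac a{12}\s{PPQQR}.
\]
The next table lists $G$ and the contribution of each triangle to
$96\int_W|z|^{-q}G$. The first four triangles have area $1/2$ and the others
have area $1/4$.
\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
&$G$&contribution\\
\midrule
$OAB$&$\lambda_A^2$&$8\s{AAAOB}$\\
$ALE$&$\lambda_A^2$&$8\s{AAALE}$\\
$ACE$&$\lambda_A^2+\lambda_A\lambda_C-\frac14\lambda_C^2$
 &$8\s{AAACE}+4\s{AACCE}-2\s{ACCCE}$\\
$ACB$&$\lambda_A^2+\lambda_A\lambda_C-\frac14\lambda_C^2$
 &$8\s{AAACB}+4\s{AACCB}-2\s{ACCCB}$\\
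&$\quad-2\lambda_B\lambda_C$&$\quad-8\s{BBACC}$\\
\midrule
$BCM$&$-\frac14\lambda_C^2-\lambda_C\lambda_M-\frac12\lambda_M^2$
 &$-\s{CCCBM}-2\s{CCMMB}-2\s{MMMBC}$\\
&$\quad-2\lambda_B(\lambda_C+\lambda_M)$&$\quad-4\s{BBCCM}-4\s{BBMMC}$\\
$CMH$&$-\frac14\lambda_C^2-\lambda_C\lambda_M-\frac12\lambda_M^2$
 &$-\s{CCCMH}-2\s{CCMMH}-2\s{MMMCH}$\\
$CHN$&$-\frac14\lambda_C^2-\frac14\lambda_N^2-\lambda_H\lambda_N$
 &$-\s{CCCHN}-\s{NNNCH}-2\s{HHNNC}$\\
$CEN$&$-\frac14\lambda_C^2-\frac14\lambda_N^2$&$-\s{CCCEN}-\s{NNNCE}$\\
$HJN$&$-\frac14\lambda_N^2-\lambda_H\lambda_N$&$-\s{NNNHJ}-2\s{HHNNJ}$\\
$EJN$&$-\frac14\lambda_N^2$&$-\s{NNNEJ}$\\
\bottomrule
\end{tabular}
\end{center}
As a check, the positive and the negative coefficients both add up to $40$, in
agreement with $\int_WG=0$.

Replacing one $A$ by $C$ raises the second coordinate of $\sum\theta_iP_i$,
which is nonnegative. Hence $\s{AACCB}\ge\s{ACCCB}$ and
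$\s{AACCE}\ge\s{ACCCE}$. By \eqref{eq:G},
\begin{equation}\label{eq:pm}
96\,\mathcal I\ge S_+(q)-S_-(q),
\end{equation}
where
\begin{align*}
S_+(q)&=8\s{AAAOB}+\big(8\s{AAACB}+2\s{AACCB}\big)\\
&\quad+\big(8\s{AAACE}+2\s{AACCE}+8\s{AAALE}\big),
\end{align*}
and $S_-(q)$ is $8\s{BBACC}$ plus the absolute value of the contribution of the
last six triangles.

\subsection{The positive part}
We apply Jensen's inequality to the convex function $s\mapsto s^{-q/2}$ of
$s=|z|^2$. Since $\E\theta_i^2=2/30$ and $\E\theta_i\theta_j=1/30$ for
$i\ne j$,
\[
30\,\E\Big|\sum\theta_iP_i\Big|^2=\Big|\sum P_i\Big|^2+\sum|P_i|^2 .
\]
This equals $104$, $110$, $152$, $158$ and $176$ for the last five terms of
$S_+$, in the order written. So the first bracket in $S_+$ has mass $10$, and
its mean value of $|z|^2$ is $1052/300<3.51$. The second has mass $18$ and mean
value $2940/540<5.45$.

The term $8\s{AAAOB}$ corresponds to the measure $96(x-1)^2\,dx\,dy$ on $OAB$.
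We cut it along the line $x=3/2$. With $u=x-1$, the marginal density is
$96u^2(1-u)$ on $(0,1)$, and the conditional mean of $|z|^2$ is
$\frac43(1+u+u^2)$. The left part has mass $5/2$ and mean value $2$. The right
part has mass $11/2$ and mean value $98/33<3$. Altogether,
\[
S_+(q)\ge P(q):=2.5\cdot2^{-q/2}+5.5\cdot3^{-q/2}+10\cdot3.51^{-q/2}
+18\cdot5.45^{-q/2}.
\]
The function $\log P$ is convex. We have $P(4)=2.653\ldots$ and
$-P'(4)/P(4)=0.593\ldots$, therefore
\begin{equation}\label{eq:plus}
S_+(q)\ge\ell(q):=2.65\,e^{-0.6(q-4)},\qquad q\ge4 .
\end{equation}

\subsection{The negative part}
We use $|z|\ge(2x+y)/\sqrt5$ in $\s{BBACC}$, and $|z|\ge(x+y)/\sqrt2$ in the
other terms of $S_-$. The value of $x+y$ is $2$ at $B$, $3$ at $C$ and $M$, $4$
at $E$, $H$ and $N$, and $5$ at $J$. For a vector $b$ with five positive
entries let $U_b(q)=\E(b\cdot\theta)^{-q}$. This quantity decreases in each
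entry of $b$. Hence $S_-(q)\le U(q)$, where $U$ is the sum of the functions
$U_b$ with the weights listed below.
\begin{center}\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lccc}
\toprule
$b$&weight&$U_b(5)\le$&$U_b(8)\le$\\
\midrule
$(3,3,4,5,5)/\sqrt5$&8&0.0622&0.01302\\
$(2,2,3,3,3)/\sqrt2$&8&0.0524&0.00969\\
$(2,3,3,3,3)/\sqrt2$&5&0.0350&0.00496\\
$(3,3,3,3,4)/\sqrt2$&7&0.0175&0.00158\\
$(3,4,4,4,4)/\sqrt2$&8&0.0074&0.00040\\
\bottomrule
\end{tabular}
\end{center}
The second and third rows account for the triangle $BCM$. The fourth accounts
for $CMH$, $\s{CCCHN}$ and $\s{CCCEN}$, and the fifth for the remaining terms.
The numerical bounds come from the exact formulas
\[
U_b(5)=\frac1{b_1b_2b_3b_4b_5},\qquad
U_b(8)=\frac{s_1^3+3s_1s_2+2s_3}{210\,b_1b_2b_3b_4b_5},\qquad
s_j=\sum_{i=1}^5b_i^{-j}.
\]
The first is Feynman's parametrization of a product. The second follows from it
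by replacing each $b_i$ with $b_i+h$ and differentiating three times at $h=0$.

Summing up, $U(0)=36$, $U(5)<1.28$ and $U(8)<0.221$. By H\"older's inequality
$\log U$ is convex, so
\[
U(4)\le36^{1/5}\cdot1.28^{4/5}<2.5 .
\]
Since $\ell(4)=2.65$ and $\ell(8)>0.24$, the inequality $U\le0.95\,\ell$ holds
at $q=4$ and at $q=8$. As $\log\ell$ is affine, it holds on the whole interval
$[4,8]$. By \eqref{eq:pm} and \eqref{eq:plus} we conclude that
\[
\mathcal I\ge\frac{0.05\,\ell(q)}{96}\ge\frac{0.05\cdot0.24}{96}>10^{-4},
\qquad 4\le q\le8 .
\]
This proves Proposition~\ref{prop:ineq}. \qed

\end{document}
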